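\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[H\"older changes of variable]{H\"older changes of variable and $p$-summable Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozma and Olevskii asked whether every continuous function on the circle has Fourier coefficients in $\ell^p$ after a suitable H\"older change of variable. For $1<p<2$ we prove that this can be done with an $\alpha$-H\"older homeomorphism if and only if $\alpha<2-2/p$. For real functions the inverse homeomorphism can at the same time be taken H\"older of any order below $2p/(p+2)$, and this number cannot be increased. We close with some open problems.
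\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, and for $1\le p\le 2$ let $A_p$ be the space of functions $g\in L^2(\T)$ such that
\begin{equation*}
\|g\|_{A_p}:=\Big(\sum_{n\in\Z}|\widehat g(n)|^p\Big)^{1/p}<\infty .
\end{equation*}
A function with values in $\R^d$ belongs to $A_p$ if all of its coordinates do. It is classical that a continuous function need not lie in $A_p$ for any $p<2$. One may therefore ask how much $f\in C(\T)$ can be improved by passing to $f\circ h$, where $h$ is a homeomorphism of $\T$, and how regular $h$ can be.

The subject begins with the following theorem of P\'al and Bohr (see \cite{O2,KO2} for its proof and history).

\begin{theorem}\label{PB}
For every real $f\in C(\T)$ there is a homeomorphism $h$ such that $f\circ h$ belongs to the Sobolev space $W^{1/2,2}(\T)$. In particular, the Fourier series of $f\circ h$ converges uniformly and $f\circ h\in A_p$ for every $p>1$.
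\end{theorem}

A. A. Saakyan \cite{S} gave a real variable proof with better decay of the coefficients. J.-P. Kahane and Y. Katznelson \cite{KK1} showed that a single homeomorphism gives uniform convergence for all members of a compact subset of $C(\T)$, while V. Lebedev \cite{L} proved that the assertion about $W^{1/2,2}$ fails for complex $f$. The homeomorphisms in these positive results are in general singular. Two basic limitations were found by A. M. Olevskii, see \cite{O1} and \cite[Theorem 5.1]{O2}.

\begin{theorem}\label{Ol}
There is a real $f\in C(\T)$ that no homeomorphism brings into $A_1$. For each $p<2$ there is an $f\in C(\T)$ that no absolutely continuous homeomorphism brings into $A_p$.
\end{theorem}

Uniform convergence behaves differently. Solving a problem of Luzin, G. Kozma and A. Olevskii \cite{KO1} proved that it can always be achieved by an absolutely continuous homeomorphism. For $A_p$, they point out in \cite{KO2} that the method of P\'al and Bohr gives $h$ a logarithmic modulus of continuity. The second open problem of \cite{KO2} asks whether $h$ can be taken H\"older continuous, at least for some $p$.

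In this paper we solve this problem for every $p\in(1,2)$ and find the exact range of H\"older exponents. Throughout we fix $1<p<2$ and write
\begin{equation*}
s_p:=\frac1p-\frac12,\qquad \alpha_p:=1-2s_p=2-\frac2p,\qquad \beta_{p,d}:=\frac1{1+ds_p}.
\end{equation*}
Our two main results are as follows.

\begin{theorem}\label{Main1}
Let $0<\alpha\le1$. If $\alpha<\alpha_p$, then for every compact set $\mathcal F\subset C(\T)$ there is an $\alpha$-H\"older homeomorphism $h$ such that $f\circ h\in A_p$ for all $f\in\mathcal F$. If $\alpha\ge\alpha_p$, then there is a real $f\in C(\T)$ such that $f\circ h\notin A_p$ for every $\alpha$-H\"older homeomorphism $h$.
\end{theorem}

\begin{theorem}\label{Main2}
Let $0<\alpha<\alpha_p$ and $0<\beta<\beta_{p,d}$. For every continuous $f:\T\to[-1,1]^d$ there is a homeomorphism $h$ such that $h$ is $\alpha$-H\"older, $h^{-1}$ is $\beta$-H\"older, and $f\circ h\in A_p$. Both H\"older constants and the $A_p$ norms are bounded in terms of $p,\alpha,\beta$ and $d$ alone.

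If $\beta_{p,d}<\beta\le1$, then there is a continuous $f:\T\to\R^d$ such that $f\circ h\notin A_p$ for every homeomorphism $h$ whose inverse is $\beta$-H\"older.
\end{theorem}

Thus the critical exponent for $h$ is the same for one real function as for a whole compact family. The critical exponent for $h^{-1}$ is $2p/(p+2)$ for real functions and $p/2$ for complex functions. Note that Theorem \ref{Main1} includes the endpoint, whereas we do not decide the case $\beta=\beta_{p,d}$ of Theorem \ref{Main2}.

The most delicate point is the failure at $\alpha=\alpha_p$. A change of variable can move and stretch the peaks of a function, but it cannot alter the sequence of their heights. We show that functions with small norm in $A_p$ and peaks that are not too narrow can display only a few such sequences. The resulting lower bound at frequency $2^k$ is of order $1/(k\log k\log\log k)$, which is just large enough to have a divergent sum.

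The paper is organized as follows. Section \ref{Prelim} contains three lemmas on Fourier coefficients. In Section \ref{Positive} we construct the homeomorphisms required by both theorems. Sections \ref{Neg1} and \ref{Neg2} contain the two counterexamples, and Section \ref{Open} lists some open problems.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on the fixed parameters. Composing $h$ on the right with a rotation or a reflection changes neither $\|f\circ h\|_{A_p}$ nor the regularity of $h$ and $h^{-1}$. We will therefore always regard $h$ as an increasing homeomorphism of $[0,1]$.

\section{Preliminary results}\label{Prelim}

We begin with the classical test of Bernstein and Sz\'asz.

\begin{lemma}\label{Szasz}
Let $s>s_p$. If $\|g\|_2\le A$ and $\|g(\cdot+\delta)-g\|_2\le A\delta^s$ for $0<\delta<1$, then $\|g\|_{A_p}\lesssim A$.
\end{lemma}

\begin{proof}
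Parseval's identity with $\delta=2^{-k-2}$ bounds the sum of $|\widehat g(n)|^2$ over $2^k\le|n|<2^{k+1}$ by a constant times $A^22^{-2ks}$. By H\"older's inequality, the sum of $|\widehat g(n)|^p$ over the same range is $\lesssim A^p2^{-kp(s-s_p)}$. Now sum over $k\ge0$.
\end{proof}

For a vector $y=(y_0,\dots,y_{M-1})$ we put
\begin{equation*}
\widehat y(l):=\sum_{r=0}^{M-1}y_re^{-2\pi i rl/M},\qquad [y]_p:=\Big(\frac1M\sum_{l=0}^{M-1}|\widehat y(l)|^p\Big)^{1/p},
\end{equation*}
and we write $\|y\|_1$ and $\|y\|_2$ for the usual unnormalized norms. By the Marcinkiewicz--Zygmund inequalities \cite[Chapter X, \S7]{Z}, $[y]_p$ is comparable, uniformly in $M$, to the $L^p(\T)$ norm of the polynomial $\sum_r y_re^{2\pi i rt}$. The theorem of M. Riesz on partial sums therefore gives
\begin{equation}\label{Riesz}
[1_Jy]_p\lesssim[y]_p
\end{equation}
for every set $J$ of consecutive indices.

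Next we compare Fourier and Haar coefficients. Let $E_mg$ be the function obtained by averaging $g$ over each dyadic interval of length $2^{-m}$. On the $r$th such interval, $E_{m+1}g-E_mg$ equals some number $H^m_r(g)$ on the left half and $-H_r^m(g)$ on the right half. This defines a vector $H^m(g)$ of length $2^m$.

\begin{lemma}\label{Haar}
If $g\in A_p$, then
\begin{equation*}
\sum_{m\ge0}2^{-m(p-1)}[H^m(g)]_p^p\lesssim\|g\|_{A_p}^p .
\end{equation*}
\end{lemma}

\begin{proof}
Let $M=2^m$ and $\psi(\xi)=\int_0^{1/2}e^{2\pi i\xi t}\,dt-\int_{1/2}^1e^{2\pi i\xi t}\,dt$, so that $|\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. We have $H_r^m(g)=\sum_n\widehat g(n)\psi(n/M)e^{2\pi i nr/M}$, and hence
\begin{equation*}
M^{1-p}[H^m(g)]_p^p=\sum_{l=0}^{M-1}\Big|\sum_{n\equiv l\ (\mathrm{mod}\ M)}\widehat g(n)\psi(n/M)\Big|^p .
\end{equation*}
The conjugate exponent $p'$ exceeds $2$, so $\sum_{n\equiv l}|\psi(n/M)|^{3p'/4}\lesssim1$. By H\"older's inequality the right side is $\lesssim\sum_n|\widehat g(n)|^p|\psi(n/M)|^{p/4}$. It remains to observe that $\sum_m|\psi(2^{-m}n)|^{p/4}$ is bounded independently of $n$.
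\end{proof}

The last lemma is a covering estimate. Its proof combines Maurey's empirical method \cite{P}, applied to the entries of a vector, with thresholding in the manner of Donoho and Johnstone \cite{DJ}, applied to its Fourier transform.

\begin{lemma}\label{Net}
Let $M$ and $n$ be positive integers, let $V,\lambda>0$, and put $\sigma^2=V^2/n$. There is a set $\mathcal N\subset\R^M$ with at most $(2M+1)^n$ elements such that for every $y\in\R^M$ with $\|y\|_1\le V$, some $\widetilde y\in\mathcal N$ satisfies
\begin{equation*}
\|y-\widetilde y\|_2^2\lesssim[y]_p^p\,(\lambda\sigma^2)^{1-p/2}+\sigma^2e^{-\lambda/32}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\tau=\sigma\sqrt\lambda$. For $Y\in\R^M$, let $TY\in\R^M$ be obtained by replacing $\widehat Y(l)$ with $0$ whenever $|\widehat Y(l)|\le\tau$. Let $\mathcal N$ consist of the vectors $TY$, where $Y$ is an average of $n$ vectors from $\{0,\pm Ve_0,\dots,\pm Ve_{M-1}\}$.

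Given $y$, consider the random vector that equals $V\sgn(y_r)e_r$ with probability $|y_r|/V$ and is zero with the remaining probability. Let $Y$ be the average of $n$ independent copies of it. Fix $l$ and put $Z=\widehat Y(l)-\widehat y(l)$. Hoeffding's inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{Hoeff}
\mathbb P(|Z|>t)\le4e^{-t^2/(4\sigma^2)}.
\end{equation}
Let $\Delta=|\widehat{TY}(l)-\widehat y(l)|$. We always have $\Delta\le\tau+|Z|$, and $\Delta=|\widehat y(l)|$ if both $|Z|$ and $|\widehat y(l)|$ are at most $\tau/2$. Therefore
\begin{equation*}
\Delta^2\lesssim\min(|\widehat y(l)|,\tau)^2+|Z|^21_{\{|Z|>\tau/2\}}.
\end{equation*}
The first term is at most $|\widehat y(l)|^p\tau^{2-p}$. By \eqref{Hoeff} and the Cauchy--Schwarz inequality, the second has expectation $\lesssim\sigma^2e^{-\lambda/32}$. Averaging over $l$ and using Parseval's identity, we obtain the required bound for $\mathbb E\|y-TY\|_2^2$, and hence for some value of $Y$.
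\end{proof}

\section{Proof of the positive parts of Theorems \ref{Main1} and \ref{Main2}}\label{Positive}

We take $h^{-1}$ to be the distribution function of a measure $\nu$. This measure is a weighted sum of measures on each of which $f$ is fairly smooth, placed in one another's gaps. The use of a Cantor structure to confine the oscillation of $f$ to a small set goes back to \cite{KK1}.

Let $\alpha<\alpha_p$ and $\beta<\beta_{p,d}$. For Theorem \ref{Main1} we take $d=2$ and any such $\beta$, and we normalize $\mathcal F$ so that its members map into $[-1,1]^2$. For Theorem \ref{Main2} we put $\mathcal F=\{f\}$. Choose a rational $s$ with
\begin{equation*}
s_p<s<\tfrac12,\qquad\alpha<1-2s,\qquad\beta<\frac1{1+ds},
\end{equation*}
and integers $u,q\ge2$ with $q=u^s$. Then choose an integer $b\ge3$ so large that $\theta:=\log(b-1)/\log b$ satisfies $\beta\le\theta/(1+ds)$.

Let $K\subset[0,1]$ be the set of numbers that have a base $b$ expansion without the digit $0$. Its natural probability measure $\kappa$ satisfies $\kappa(J)\lesssim|J|^\theta$ for all intervals $J$. Let $\mathcal I$ consist of $[0,1]$ and of all closed $b$-adic intervals that are the leftmost child of their parent. For $I\in\mathcal I$, let $K_I$ and $\kappa_I$ be the images of $K$ and $\kappa$ under the increasing affine map of $[0,1]$ onto $I$. The following properties are immediate:
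\begin{itemize}
\item[(a)] at most $b^m$ members of $\mathcal I$ have length $b^{-m}$;
\item[(b)] every interval $J\subset[0,1]$ contains some $I\in\mathcal I$ with $|I|\ge|J|/(2b^2)$;
\item[(c)] if $I,I'\in\mathcal I$ and $I'\subsetneq I$, then $K_I$ does not meet the interior of $I'$.
\end{itemize}

The next lemma is a pigeonhole argument of the kind used in the theory of restrictions of continuous functions (compare \cite{KK2,M}).

\begin{lemma}\label{Scheme}
For each $I\in\mathcal I$ there is a nonatomic probability measure $\mu_I$ on $K_I$ with the following property. For every $m\ge0$, its support is covered by $u^m$ compact sets whose convex hulls do not overlap, and on each of which every $f\in\mathcal F$ has oscillation $\lesssim q^{-m}$. If $\mathcal F=\{f\}$, we can also arrange that
\begin{equation}\label{Frostman}
\mu_I(J)\lesssim(|J|/|I|)^\beta\quad\text{for all intervals }J .
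\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\mathcal F=\{f\}$. For each $m$ we construct $u^m$ Borel sets, the sets of generation $m$, each lying to the left of the next. Each will have $\kappa_I$-measure $(uq^d)^{-m}$ and will be mapped by $f$ into a cube of side $2q^{-m}$.

We start with $K_I$. Given a set $E$ of generation $m$, divide its cube into $q^d$ equal cubes. Since $\kappa_I$ is nonatomic, some subset of $E$ of measure exactly $q^{-d}\kappa_I(E)$ is mapped into one of them. Cut this subset into $u$ consecutive pieces of equal measure. These are the children of $E$.

Give each set of generation $m$ mass $u^{-m}$, distributed proportionally to $\kappa_I$, and let $\mu_I$ be a weak limit point of these measures. The closures of the sets of generation $m$ form the required cover. An open interval $J$ with $\kappa_I(J)<(uq^d)^{-m}$ meets at most two sets of generation $m$, so $\mu_I(J)\le2u^{-m}$. As $uq^d=u^{1+ds}$, it follows that $\mu_I(J)\lesssim\kappa_I(J)^{1/(1+ds)}$. This gives \eqref{Frostman}.

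For a compact family, use equicontinuity instead. As children of $E$, take $u$ compact subsets of $E$ of positive $\kappa_I$-measure that lie in disjoint and sufficiently short intervals. The limit measure gives mass $u^{-m}$ to each set of generation $m$, so it has no atoms.
\end{proof}

Since $\alpha<1$, property (a) allows us to define a probability measure
\begin{equation*}
\nu:=c\sum_{I\in\mathcal I}|I|^{1/\alpha}\mu_I
\end{equation*}
with a constant $0<c\le1$. It is nonatomic, and $\nu(J)\gtrsim|J|^{1/\alpha}$ for all intervals $J$ by (b). Hence $x\mapsto\nu([0,x])$ is a homeomorphism of $[0,1]$, and its inverse $h$ is $\alpha$-H\"older. When \eqref{Frostman} holds, we also have
\begin{equation*}
\nu(J)\lesssim\sum_{b^{-m}\ge|J|}b^{-m/\alpha}(b^m|J|)^\beta+\sum_{b^{-m}<|J|}b^{-m/\alpha}\,b^m|J|\lesssim|J|^\beta ,
\end{equation*}
so that $h^{-1}$ is $\beta$-H\"older.

Let $f\in\mathcal F$ and $g=f\circ h$. By Lemma \ref{Szasz} it is enough to prove that
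\begin{equation}\label{Modulus}
\int_0^1|g(t+\delta)-g(t)|^2\,dt\lesssim\delta^{2s},\qquad0<\delta<1 .
\end{equation}
The map $h$ carries Lebesgue measure to $\nu$. Thus, for almost every $t$, the point $h(t)$ is not a $b$-adic rational and lies in $\supp\mu_I$ for some $I=I(t)$. This interval is unique by (c), and the set $\{t:I(t)=I\}$ has measure $c|I|^{1/\alpha}$.

Call $I$ \emph{large} if $|I|\ge\delta^\alpha$. By (a), there are $\lesssim\delta^{-\alpha}$ large intervals, and the sum of $|I|^{1/\alpha}$ over all the others is $\lesssim\delta^{1-\alpha}$. Discard all $t>1-\delta$, all $t$ for which $I(t)$ or $I(t+\delta)$ is not large, and all $t$ for which $[h(t),h(t+\delta)]$ contains an endpoint of a large interval. The discarded set has measure $\lesssim\delta^{1-\alpha}\le\delta^{2s}$, so its contribution to \eqref{Modulus} is acceptable.

For any remaining $t$, the points $h(t)$ and $h(t+\delta)$ lie in the same large intervals. By (c), $I(t)$ and $I(t+\delta)$ are then the same interval $I$. Suppose that $g(t)\neq g(t+\delta)$, and let $m$ be the last generation in which the two points belong to a common member of the cover of $\supp\mu_I$ from Lemma \ref{Scheme}. Then $|g(t+\delta)-g(t)|\lesssim u^{-sm}$. Moreover, $[h(t),h(t+\delta)]$ contains an endpoint of one of the $u^{m+1}$ convex hulls of the next generation. For given $I$ and $m$, the set of such $t$ therefore has measure $\lesssim\min(u^m\delta,|I|^{1/\alpha})$. Since $0<2s<1$, the remaining part of the integral in \eqref{Modulus} is
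\begin{equation*}
\lesssim\sum_{I\text{ large}}\ \sum_{m\ge0}u^{-2sm}\min(u^m\delta,|I|^{1/\alpha})\lesssim\delta^{2s}\sum_{I\in\mathcal I}|I|^{(1-2s)/\alpha}.
\end{equation*}
The last series converges by (a), because $\alpha<1-2s$. This proves \eqref{Modulus}. None of the constants depends on $f$, so the positive parts of both theorems follow. \qed

\section{Proof of Theorem \ref{Main1} for $\alpha\ge\alpha_p$}\label{Neg1}

By a \emph{word} of length $N$ we mean an element $w$ of $\{1,2\}^N$. A finite real sequence $G$ is a \emph{zigzag} with word $w$ if it passes successively through the values
\begin{equation}\label{Values}
0,\ w_1,\ 0,\ w_2,\ \dots,\ 0,\ w_N,\ 0,
\end{equation}
beginning with the first, ending with the last, and moving weakly monotonically from each to the next. Its total variation is at most $4N$.

The proof needs two counting statements. The first says that a perturbation which is almost constant on each of a few intervals can produce only a few words, no matter how long the sequence is.

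\begin{lemma}\label{Zigzag}
There is an absolute constant $\eta>0$ with the following property. Let $G^0$ be a zigzag with a word of length $N$. Consider all zigzags $G$, on the same index set and with words of length $N$, for which the index set splits into at most $\eta N$ intervals on each of which $G-G^0$ has oscillation at most $1/10$. These zigzags have at most $2^{N/4}$ different words.
\end{lemma}

\begin{proof}
Working greedily from the left, split the index set into at most $81N$ intervals, called blocks, on each of which $G^0$ has oscillation at most $1/20$. Given $G$ and its $r\le\eta N$ intervals, record for each interval the blocks containing its first and last index. Record also the value of $G-G^0$ at its first index, rounded to the nearest multiple of $1/10$. The recorded blocks form a weakly increasing list, and $|G-G^0|\le2$. The number of possible records is thus at most
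\begin{equation*}
\sum_{1\le r\le\eta N}\binom{81N+2r}{2r}41^r\le\exp\big(C\eta\log(1/\eta)N\big)\le2^{N/4}
\end{equation*}
if $\eta$ is small enough.

We claim that the record determines the word. It tells us which pairs of an interval and a block intersect, and in which order these intersections occur. To each pair assign the first value of $G^0$ on the block plus the rounded number of the interval. This differs from every value of $G$ on the intersection by at most $1/20+1/10+1/20=1/5$.

Call an assigned number low if it is at most $1/5$ and high if it is at least $4/5$, and delete all the others. We have $G\le2/5$ at low entries and $G\ge3/5$ at high entries. Moreover, each zero in \eqref{Values} gives a low entry and each $w_i$ gives a high one. By monotonicity there are exactly $N$ runs of high entries, and $w_i=2$ precisely when the $i$th run contains a number larger than $3/2$.
\end{proof}

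Given a word $w$ of length $N$, divide $[0,1]$ into $4N+1$ equal intervals. Let $\varphi_w$ be the continuous function that takes the constant values \eqref{Values} on the odd numbered intervals, called its \emph{plateaus}, and is linear on the others. Put
\begin{equation*}
\gamma:=\frac{p-1}{10},
\end{equation*}
and let $c_0=c_0(p)>0$ be a small constant to be chosen below. We say that $w$ is \emph{$m$-realizable} if there are a real $g\in C(\T)$, a closed interval $J\subset[0,1]$, and an increasing homeomorphism $\chi:J\to[0,1]$ such that
\begin{itemize}
\item[(i)] $g=\varphi_w\circ\chi$ on $J$;
\item[(ii)] the preimage under $\chi$ of each plateau has length at least $2^{1-m}$;
\item[(iii)] the Haar coefficients of $g$ satisfy
\begin{equation}\label{Small}
\sum_{j=1}^m2^{5\gamma j}[H^{m-j}(g)]_p^p\le c_0N^{p/2}(m\log m)^{p/2-1}.
\end{equation}
\end{itemize}

\begin{proposition}\label{Count}
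There are $c_0>0$ and $m_0$, depending only on $p$, such that for $m\ge m_0$ and $N\ge m^3$ at most $2^{N/2}$ words of length $N$ are $m$-realizable.
\end{proposition}

\begin{proof}
We attach a code to each realization $(g,J,\chi)$, in such a way that there are at most $2^{N/4}$ codes and each is shared by at most $2^{N/4}$ words.

Let $\Omega$ be the union of the dyadic intervals of length $2^{-m}$ contained in $J$, and let $G$ be the sequence of values of $E_mg$ on them. By (ii), the preimage of each plateau contains one of these intervals. Averaging preserves monotonicity, so $G$ is a zigzag with word $w$.

For $1\le j\le m$, let $y^j$ be obtained from $H^{m-j}(g)$ by replacing with zero the entries whose dyadic intervals are not contained in $\Omega$. A Haar coefficient is bounded by the oscillation of $g$ on its interval, and $g$ has variation at most $4N$ on $J$. Together with \eqref{Riesz} and \eqref{Small}, this gives
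\begin{equation*}
\|y^j\|_1\le4N,\qquad[y^j]_p^p\lesssim c_02^{-5\gamma j}N^{p/2}(m\log m)^{p/2-1}.
\end{equation*}
Here and below the implied constants do not depend on $c_0$. Define $a>0$ by $a\sum_{j\ge1}2^{-\gamma j}=1/20$, and apply Lemma \ref{Net} with $M=2^{m-j}$, $V=4N$ and
\begin{equation*}
n_j=\Big\lceil\frac{aN2^{-\gamma j}}m\Big\rceil,\qquad\lambda_j=64\log m+128\gamma j .
\end{equation*}
Then $\sigma_j^2\lesssim Nm2^{\gamma j}$ and $\lambda_j\lesssim2^{\gamma j}\log m$. Since $1-p/2<1/2$, we get
\begin{equation*}
(\lambda_j\sigma_j^2)^{1-p/2}\lesssim2^{\gamma j}(Nm\log m)^{1-p/2},\qquad\sigma_j^2e^{-\lambda_j/32}\lesssim\frac Nm2^{-3\gamma j}.
\end{equation*}
The lemma therefore provides vectors $\widetilde y^j$, taken from fixed sets of at most $4^{mn_j}$ elements, such that
\begin{equation}\label{Approx}
\|y^j-\widetilde y^j\|_2^2\lesssim(c_0+m^{-1})N2^{-3\gamma j}.
\end{equation}
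The code of the realization is $(\Omega,\widetilde y^1,\dots,\widetilde y^m)$. There are at most $4^m$ choices of $\Omega$, and $\sum_jn_j\le N/(20m)+m$. The number of codes is thus at most
\begin{equation*}
2^{2m+N/10+2m^2}\le2^{N/4}
\end{equation*}
when $m_0$ is large.

Now take two realizations $g$ and $g^0$ with the same code, and let $G$ and $G^0$ be their zigzags. Call a dyadic interval of length $2^{j-m}$, where $1\le j\le m$, \emph{exceptional} in either of two cases: it is contained in $\Omega$ and the corresponding Haar coefficient of $g-g^0$ exceeds $a2^{-\gamma j}$ in modulus, or it overlaps $\Omega$ without being contained in it. By \eqref{Approx} and Chebyshev's inequality, the number of exceptional intervals is
\begin{equation*}
\lesssim\sum_{j\ge1}(c_0+m^{-1})N2^{-\gamma j}+m\lesssim(c_0+m^{-1})N .
\end{equation*}
Cut $\Omega$ at their endpoints and midpoints. If $c_0$ is small and $m_0$ is large, this produces at most $\eta N$ pieces. On each piece, the exceptional terms in the Haar expansion of $E_m(g-g^0)$ are constant, and the remaining nonconstant terms have total modulus at most $a\sum_j2^{-\gamma j}\le1/20$. So $G-G^0$ has oscillation at most $1/10$ on each piece. By Lemma \ref{Zigzag}, at most $2^{N/4}$ words share the code of $g^0$.
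\end{proof}

\noindent\textit{Proof of Theorem \ref{Main1} for $\alpha\ge\alpha_p$.} It suffices to treat $\alpha=\alpha_p$, in which case $\alpha p/2=p-1$. For large $k$ put
\begin{equation*}
\ell_k=\frac1{k\log k\,(\log\log k)^{1+s_p}},\qquad\varepsilon_k=(\log\log k)^{-s_p/2},\qquad N_k=\lfloor\ell_k2^{\alpha k}\rfloor .
\end{equation*}
Fix $k_1\ge m_0$ so large that $\sum_{k\ge k_1}\ell_k<1$ and $N_k\ge(2k)^3$ for $k\ge k_1$. Since $(k+1)2^{N_k/2}<2^{N_k}$, Proposition \ref{Count} gives a word $w^k$ of length $N_k$ that is not $m$-realizable for any $m\in[k,2k]$.

Choose disjoint closed intervals $J_k\subset[0,1]$ of lengths $\ell_k$, for $k\ge k_1$. Let $f$ be the copy of $\varepsilon_k\varphi_{w^k}$ on $J_k$ obtained by an increasing affine change of variable, and let $f=0$ elsewhere. Then $f\in C(\T)$, because $\varepsilon_k\to0$.

Suppose that $|h(t)-h(t')|\le\Lambda|t-t'|^\alpha$ and that $g=f\circ h\in A_p$. From now on constants may depend on $\Lambda$. Each plateau in $J_k$ has length $\ell_k/(4N_k+1)\ge2^{-\alpha k}/5$, so its preimage under $h$ has length at least $(5\Lambda)^{-1/\alpha}2^{-k}$. This is at least $2^{1-m}$ if $m=k+k_0$, for a suitable integer $k_0=k_0(\Lambda)\ge0$.

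For $k\ge\max(k_0,k_1)$, the function $g/\varepsilon_k$ thus satisfies (i) and (ii) for the word $w^k$ on $h^{-1}(J_k)$. It must therefore violate \eqref{Small}. Write $\rho_i=2^{-i(p-1)}[H^i(g)]_p^p$ and divide the reverse of \eqref{Small} by $2^{m(p-1)}$. Since $p-1=10\gamma$ and $N_k^{p/2}\gtrsim\ell_k^{p/2}2^{k(p-1)}$, we obtain
\begin{equation*}
\sum_{j=1}^{k+k_0}2^{-5\gamma j}\rho_{k+k_0-j}\gtrsim\varepsilon_k^p\,\ell_k^{p/2}(k\log k)^{p/2-1}=\frac1{k\log k\,\log\log k},
\end{equation*}
where the equality uses $p/2+ps_p=1$. Summed over $k$, the right side diverges, while the left side is $\lesssim\sum_i\rho_i\lesssim\|g\|_{A_p}^p$ by Lemma \ref{Haar}. This contradiction completes the proof. \qed

\section{Proof of Theorem \ref{Main2} for $\beta>\beta_{p,d}$}\label{Neg2}

If $h^{-1}$ is H\"older, then equally spaced samples of $f\circ h$ are values of $f$ at well separated points. We construct $f$ so that no long sequence of such values has a small Fourier transform.

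Since $\beta>1/(1+ds_p)$, we can fix $0<\beta'<\beta$ and $\vartheta$ with
\begin{equation}\label{Theta}
\frac{1-\beta'}d<\vartheta<\beta's_p .
\end{equation}
Note that $0<\vartheta<1/2$. For a large integer $N$ put
\begin{equation*}
n=\lfloor N^{\beta'}\rfloor,\qquad Q=\lfloor N^\vartheta\rfloor,\qquad\mathcal A=\{0,1/Q,\dots,(Q-1)/Q\}^d .
\end{equation*}
Let $\mathcal Y_N$ be the set of sequences $(y_0,\dots,y_{n-1})$ in $\R^d$ each of whose $d$ coordinate sequences $z$ satisfies $\sum_l|\widehat z(l)/n|^p\le(\log N)^p$. In this section $|\cdot|_\infty$ is the maximum norm on $\R^d$.

\begin{lemma}\label{Subseq}
Let $\varepsilon>0$. If $N$ is large enough, then for any $c_1,\dots,c_N\in\R^d$ there are $a_1,\dots,a_N\in\mathcal A$ with the following property. There do not exist $y\in\mathcal Y_N$, a set $S\subset\{0,\dots,n-1\}$ with at least $n/2$ elements, and a strictly increasing map $\pi:S\to\{1,\dots,N\}$ such that
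\begin{equation}\label{Match}
|y_r-c_{\pi(r)}-\varepsilon a_{\pi(r)}|_\infty\le\frac{\varepsilon}{8Q}\quad\text{for all }r\in S .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\vartheta/s_p<\beta''<\beta'$ and put $R=\lceil N^{\beta''}\rceil$. Given a coordinate sequence $z$ of some $y\in\mathcal Y_N$, keep only the $R$ largest of the numbers $\widehat z(l)/n$. Each discarded number has modulus at most $R^{-1/p}\log N$, so together they have $\ell^2$ norm at most $R^{-s_p}\log N$. Round the real and imaginary parts of the retained numbers to multiples of $1/n$, invert the Fourier transform, and take the real part.

Doing this in every coordinate gives a sequence $\widetilde y$ from a fixed set of $e^{O(R\log N)}=e^{o(n)}$ sequences. The root mean square of $|y_r-\widetilde y_r|_\infty$ is $\lesssim R^{-s_p}\log N+n^{-1/2}=o(1/Q)$. For large $N$ we therefore have $|y_r-\widetilde y_r|_\infty\le\varepsilon/(8Q)$ for all but at most $n/4$ indices. So \eqref{Match} implies that
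\begin{equation}\label{Match2}
|\widetilde y_r-c_{\pi(r)}-\varepsilon a_{\pi(r)}|_\infty\le\frac\varepsilon{4Q}
\end{equation}
for all $r$ in a set $S'$ of $L:=\lceil n/4\rceil$ indices.

Now choose $a_1,\dots,a_N$ independently and uniformly from $\mathcal A$. For given $\widetilde y$, $S'$ and $\pi|_{S'}$, each inequality \eqref{Match2} allows at most one value of $a_{\pi(r)}$. The probability that \eqref{Match} holds for some $y$, $S$ and $\pi$ is thus at most
\begin{equation*}
e^{o(n)}2^n\binom NLQ^{-dL}\le e^{o(n)}2^n\Big(\frac{4eN}{nQ^d}\Big)^L .
\end{equation*}
By \eqref{Theta} we have $N/(nQ^d)\to0$, so this probability is less than $1$ for large $N$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{Main2} for $\beta>\beta_{p,d}$.} We construct Lipschitz functions $f_k:\T\to\R^d$ inductively, starting with $f_0=0$ and $\varepsilon_1=1$. Given $f_{k-1}$ and $\varepsilon_k$, choose $N=N_k\ge k+2$ so large that Lemma \ref{Subseq} applies with $\varepsilon=\varepsilon_k$, and that each coordinate of $f_{k-1}$ oscillates by at most $\varepsilon_k/(16Q)$ on each cell $[(i-1)/N,i/N]$. This is possible because $Q=o(N)$. Let $a_1,\dots,a_N$ be given by the lemma for $c_i=f_{k-1}(i/N)$.

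Let $U_k$ be the set of points within distance $N^{-2/\beta}$ of an endpoint of a cell. Let $\phi_k:\T\to[0,1]^d$ be a continuous piecewise linear function that equals $a_i$ on the part of the $i$th cell outside $U_k$. Put $f_k=f_{k-1}+\varepsilon_k\phi_k$ and $\varepsilon_{k+1}=\varepsilon_k/(32Q)$. Then $f_k$ converges uniformly to a continuous function $f$. With the notation of step $k$,
\begin{equation}\label{Cell}
|f(x)-c_i-\varepsilon_ka_i|_\infty\le\frac{\varepsilon_k}{8Q}
\end{equation}
whenever $x$ lies in the $i$th cell and outside $U_k$.

Suppose that $h^{-1}$ is $\beta$-H\"older and that $g=f\circ h\in A_p$. Then $h^{-1}(U_k)$ has measure $O(1/N)$. For large $k$, the preimage of each cell has length $O(N^{-\beta})<1/n$. Choose $t$ uniformly at random in $[0,1/n)$ and put $y_r=g(t+r/n)$. If $z$ is the coordinate sequence of $y$ that corresponds to a coordinate $g_1$ of $g$, then Parseval's identity gives
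\begin{equation*}
\mathbb E\,|\widehat z(l)/n|^2=\sum_{j\equiv l\ (\mathrm{mod}\ n)}|\widehat{g_1}(j)|^2 .
\end{equation*}
As $p<2$, it follows that $\mathbb E\sum_l|\widehat z(l)/n|^p\le\|g_1\|_{A_p}^p$.

By Markov's inequality, for large $k$ there is a $t$ such that $y\in\mathcal Y_N$ and at least half of the points $h(t+r/n)$ lie outside $U_k$. These points lie in distinct cells, in increasing order. Then \eqref{Cell} gives \eqref{Match}, contrary to the choice of $a_1,\dots,a_N$. \qed

\section{Open problems}\label{Open}

The most immediate question is whether the positive part of Theorem \ref{Main2} holds for $\beta=\beta_{p,d}$. The method of Section \ref{Neg1} does not apply directly. It places the different scales on disjoint intervals, and a condition on $h^{-1}$ alone allows $h$ to pass through all but one of these intervals arbitrarily quickly.

It would also be interesting to describe all moduli of continuity $\omega$ such that every continuous function can be brought into $A_p$ by a homeomorphism with modulus $O(\omega)$. Theorem \ref{Main1} settles this for powers. For a finer answer one would like to know whether the factor $(m\log m)^{p/2-1}$ in \eqref{Small} is really needed in Proposition \ref{Count}.

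Finally, one can ask for the critical exponents on the torus $\T^n$ with $n\ge2$. Both of our counterexamples rely on the fact that a homeomorphism of an interval preserves or reverses order, so another invariant would be needed there.

\end{document}
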